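\documentclass[twoside,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\PSO}{{\rm PSO}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
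\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Deformation theory and finite simple quotients\\ of lattices in $\PGL_2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Larsen, Lubotzky and Marion proved that a hyperbolic triangle group is saturated with finite simple quotients of a given Lie type, apart from the rigid cases and a table of undecided ones. We extend their theorem to every lattice in $\PGL_2(\R)$, cocompact or not and orientation preserving or not, and we determine the exceptions exactly.

\section{Introduction}

Let $X$ be an irreducible Dynkin diagram, $X(\C)$ the adjoint complex group of type $X$, and $X(q)$ the untwisted finite simple group of this type. Following \cite{LLM1}, a group $\Gamma$ is \emph{saturated with finite quotients of type $X$}, or briefly \emph{$X$-saturated}, if two conditions hold. First, there are $p_0$ and $e$ such that $\Gamma$ maps onto $X(p^{e\ell})$ for all primes $p>p_0$ and all $\ell\geq1$. Second, $\Gamma$ maps onto all the groups $X(p^\ell)$ for $p$ in a set of primes of positive density.

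Larsen, Lubotzky and Marion \cite[Theorem 1.1]{LLM2} showed that a hyperbolic triangle group
$$T_{a,b,c}=\langle x,y,z: x^a=y^b=z^c=xyz=1\rangle,\qquad a\leq b\leq c,$$
is $X$-saturated outside two tables. One, our Table \ref{t:rigid}, consists of true exceptions. The other contains infinitely many undecided pairs, and Jambor, Litterick and Marion \cite{JLM} ask for it to be reduced. For general orbifold groups the closest earlier work is that of Alessandrini, Lee and Schaffhauser \cite{ALS}. They determine when one particular component of the representation variety, the Hitchin component, contains Zariski dense representations.

Here we decide $X$-saturation for every lattice $\Gamma$ in the isometry group $\PGL_2(\R)$ of the hyperbolic plane. Let $\Gamma^+$ be the orientation preserving subgroup of $\Gamma$. We write $\Gamma^+=(m_1,\dots,m_d)$ if it has genus zero and periods $m_1\leq\dots\leq m_d$, a cusp having period $\infty$. The reflection group containing $T_{a,b,c}=(a,b,c)$ with index two is denoted by $\Delta_{a,b,c}$.

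\begin{thm}\label{t:main}
A lattice $\Gamma<\PGL_2(\R)$ fails to be $X$-saturated if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\Gamma$ is cocompact and $(\Gamma^+,X)$ appears in Table \ref{t:rigid} or Table \ref{t:plus}.
\item $\Gamma\neq\Gamma^+$, no cusp of $\Gamma$ has cyclic stabiliser, and $(\Gamma^+,X)$ appears in Table \ref{t:minus}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\caption{Rigid exceptions, $\Gamma^+=(a,b,c)$}\label{t:rigid}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$X$&$A_1$&$A_2$&$A_3,A_4$&$C_2$&$G_2$\\\hline
$(a,b,c)$&any&$(2,b,c)$&$(2,3,c)$&$(2,3,c),(3,3,c)$&$(2,4,5),(2,5,5)$\\\hline
\end{tabular}
\caption{Nonrigid exceptions}\label{t:plus}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$\Gamma^+$&$(2,3,7)$&$(2,3,8)$&$(2,4,5)$&$(2,4,6)$&$(3,3,4)$&$(2,2,2,3)$\\\hline
$X$&$A_5,A_6,B_3,D_5$&$A_5,B_3$&$A_3,A_4$&$A_3$&$B_3$&$A_2$\\\hline
\end{tabular}
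\caption{Exceptions when $\Gamma\neq\Gamma^+$}\label{t:minus}
\begin{tabular}{|l|l|l|}\hline
$\Gamma^+$&$X=A_r$&other $X$\\\hline
$(2,3,7)$&$2\leq r\leq18$&\\
$(2,3,8)$&$2\leq r\leq10$, $r=12$&$D_5$\\
$(2,3,c)$, $9\leq c\leq\infty$&$2\leq r\leq6$&\\
$(2,4,5)$&$2\leq r\leq8$, $r=10,12$&$E_6$\\
$(2,4,6)$&$r=2,3,4,6,8$&\\
$(2,2,2,3)$&$r=2,3,4,6$&\\
$(2,4,c)$, $7\leq c\leq\infty$; \ $(2,2,2,4)$&$r=2,3,4$&\\
$(2,b,c)$, $(2,2,2,c)$, $5\leq b\leq c\leq\infty$; \ $(2,2,2,2,2)$&$r=2$&\\\hline
\end{tabular}
\end{table}

The condition on cusps removes a single group from Table \ref{t:minus}: the extension of $(2,\infty,\infty)$ which interchanges the two cusps. The tables give the following consequences.

\begin{cor}
Exactly ten of the pairs left undecided in \cite[Table 1]{LLM2} are exceptions. Moreover, \cite[Theorem 1.1]{LLM2} remains true with $\Delta_{a,b,c}$ in place of $T_{a,b,c}$.
\end{cor}

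The second assertion means that the generators $x,y$ of $X(q)$ can be chosen so that one involution of $X(q)$ inverts both. Thus $X(q)$ is the automorphism group of a non-orientable regular hypermap of type dividing $(a,b,c)$.

\begin{cor}
All lattices in $\PGL_2(\R)$ are $X$-saturated if and only if $X$ is not one of $A_1,\dots,A_{18}$, $B_3$, $C_2$, $D_5$, $E_6$, $G_2$.
\end{cor}

\begin{cor}
The group $\PGL_2(\Z)$ is $X$-saturated if and only if $X\notin\{A_2,\dots,A_6\}$.
\end{cor}

We use the deformation method of \cite{LLM1,LLM2}. As in those papers, we obtain no bounds for $p_0$ and $e$. After deforming representations that factor through $\PGL_2$ in \S\ref{s:pgl}, we use three further starting points:
\begin{enumerate}[(i)]
\item Sums and tensor products built from different two-dimensional representations (\S\ref{s:tensor}).
\item Projective representations whose multiplier or eigenvalues forbid an invariant bilinear form (\S\ref{s:mult}).
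\item The exterior square of a rigid four-dimensional representation (\S\ref{s:four}).
\end{enumerate}
The exceptions are established in \S\ref{s:neg} by Scott's inequality, apart from $(\Delta_{2,4,5},E_6)$, for which we count points over finite fields in \S\ref{s:e6}. The proof is completed in \S\ref{s:end}.

\section{Preliminary results}

\begin{thm}[{\cite[Theorem 4.1]{LLM1}}]\label{t:key}
A finitely presented group is $X$-saturated if and only if it has a Zariski dense representation in $X(\C)$ which is not locally rigid.
\end{thm}

Saturation passes from a quotient to the whole group. It also passes to subgroups of finite index, since large simple groups have no proper subgroups of small index.

Unless stated otherwise, $\Gamma$ is cocompact. Let $\Gamma^+$ have genus $g$ and elliptic generators $x_1,\dots,x_d$ of orders $m_1,\dots,m_d$. For a finite-dimensional complex $\Gamma^+$-module $M$ put
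$$h(M)=(2g-2+d)\dim M-\sum_j\dim M^{x_j}.$$
This number is constant in connected families. If $M$ and $M^*$ have no invariants, then $h(M)=\dim H^1(\Gamma^+,M)\geq0$ by Weil \cite{We}. For $g=0$ the inequality $h(M)\geq0$ holds, under the same hypothesis, for arbitrary matrices $x_j$ with product $1$. This is \emph{Scott's inequality} \cite{Sc}.

Suppose $\Gamma\neq\Gamma^+$ and $\Gamma$ preserves a nondegenerate symmetric form on $M$. The cup product on $H^1(\Gamma^+,M)$ is nondegenerate, and $\Gamma/\Gamma^+$ changes its sign. Both eigenspaces of $\Gamma/\Gamma^+$ are therefore isotropic, and
\begin{equation}\label{e:half}
\dim H^1(\Gamma^+,M)=2\dim H^1(\Gamma,M).
\end{equation}

Let $G=X(\C)$, with Lie algebra $\g$. Call $\rho:\Gamma\to\Aut(\g)$ \emph{irreducible} if $\rho(\Gamma^+)$ lies in $G$ but in no proper parabolic subgroup. The last condition is open. It is equivalent to $\rho(\Gamma^+)$ having reductive Zariski closure and no invariants on $\g$. It gives $H^2(\Gamma,\g)=0$, so that $\rho$ is a nonsingular point of the representation variety.

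The next result is a variant of \cite[Theorem 2.6]{LLM2}; see \cite{KP} for related arguments on surface groups.

\begin{thm}\label{t:def}
Let $\rho_0:\Gamma\to\Aut(\g)$ be irreducible with $h(\g)>0$, and let $\cW$ be the component of $\Hom(\Gamma,\Aut(\g))$ containing it. Let $\fs$ be the Lie algebra of the Zariski closure of $\rho_0(\Gamma)$, and let $\fm$ be the sum of the irreducible $\Gamma^+$-submodules $M\subset\g$ with $h(M)>0$. Suppose that $\rho(\Gamma^+)$ is Zariski dense in $G$ for no $\rho\in\cW$. Then the following assertions hold:
\begin{enumerate}[(i)]
\item For a Zariski dense set of irreducible $\rho\in\cW$, the Lie algebra $\fh$ of the closure of $\rho(\Gamma)$ satisfies $h(\fh)=h(\g)$.
\item The subspaces $\fm$ and $\fs$ do not generate $\g$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $\Aut(\g)$ has countably many conjugacy classes of reductive subgroups. Hence there are a reductive subgroup $H$ and a component $Y$ of $\Hom(\Gamma,H)$ with the following property: the irreducible members of $Y\cap\cW$ whose image is dense in $H$ have $G$-conjugates forming a dense subset of $\cW$. These members are nonsingular points, so $G\cdot Y\subset\cW$.

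By generic smoothness, $Z^1(\Gamma,\g)=Z^1(\Gamma,\fh)+B^1(\Gamma,\g)$ at some irreducible point of $Y$. As $\g=\fh\oplus\fh^\perp$, this gives $H^1(\Gamma,\fh^\perp)=0$. By (\ref{e:half}) we have $h(\g/\fh)=0$ at that point, hence throughout $Y$. This proves (i).

Take the closure of the set of pairs $(u\rho u^{-1},{\rm Ad}(u)\fh)$, with $u\in G$ and $\rho\in Y$, in the product of $\cW$ and a Grassmannian. It is irreducible and maps onto $\cW$, so it contains a pair $(\rho_0,\fh_0)$. Here $\fh_0$ is a proper $\rho_0$-invariant subalgebra with $h(\g/\fh_0)=0$. Every constituent of $\g$ has $h\geq0$, so $\fm\subset\fh_0$. Also $\fs$ normalises $\fh_0$. If $\fm$ and $\fs$ generated $\g$, then $\fh_0$ would be a nonzero proper ideal.
\end{proof}

Thus, if $\rho_0(\Gamma)\subset G$ and (i) or (ii) fails, then $\Gamma$ is $X$-saturated. Indeed $\cW$ then contains a dense representation, and this is not locally rigid, by $h(\g)>0$ and (\ref{e:half}). We will often use that the $(-1)$-eigenspace of an involution of $\g$ generates $\g$.

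Let $V_n$ be the irreducible $\SL_2$-module of \emph{dimension} $n$, viewed as a projective representation of $\Gamma$. For odd $n$ it is a linear representation. For $k\geq2$ put
$$r_k=\tfrac12h(V_{2k-1})=(2k-1)(g-1)+\sum_j\bigl(k-\lceil k/m_j\rceil\bigr)\geq0.$$
This formula gives the following facts.
\begin{itemize}
\item $r_2=0$ exactly for triangle groups.
\item $r_4=0$ exactly for $(2,3,c)$ and $(3,3,c)$.
\item $r_6=0$ exactly for $(2,4,5)$ and $(2,5,5)$, and $r_{12}>0$ always.
\item The least odd $k$ with $r_k>0$, which we call $\kappa$, is $3$ except in Table \ref{t:kappa}.
\end{itemize}

\begin{table}[ht]
\centering
\caption{The groups with $\kappa>3$}\label{t:kappa}
\begin{tabular}{|l|l|}\hline
$\kappa$&$\Gamma^+$\\\hline
$21$&$(2,3,7)$\\
$15$&$(2,3,8)$; \ $(2,4,5)$\\
$11$&$(2,4,6)$\\
$9$&$(2,3,c)$, $c\geq9$; \ $(2,2,2,3)$\\
$7$&$(2,4,c)$, $c\geq7$; \ $(2,2,2,4)$\\
$5$&$(2,b,c)$, $b\geq5$; \ $(2,2,2,c)$, $c\geq5$; \ $(2,2,2,2,2)$\\\hline
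\end{tabular}
\end{table}

Under a principal $\fsl_2$, the algebra $\g$ is the sum of the $V_{2k-1}$, where $k$ runs over the degrees of the Weyl group. By \cite[Lemma 2.9]{LLM2}, which rests on \cite{La}, every representation $\Gamma^+\to G$ satisfies
\begin{equation}\label{e:law}
h(\g)\leq2\sum_{k\ \rm a\ degree}r_k.
\end{equation}

\begin{thm}[Dynkin \cite{Dy}]\label{t:dyn}
The subalgebras strictly between a principal $\fsl_2$ and a simple Lie algebra $\g$ are $\fsp_{2l}\subset\fsl_{2l}$, $\fso_{2l+1}\subset\fsl_{2l+1}$, $\fso_{2l-1}\subset\fso_{2l}$, $\mathfrak f_4\subset\mathfrak e_6$, and $\g_2\subset\fso_7,\fso_8,\fsl_7$.
\end{thm}

Finally, suppose that $\Gamma\neq\Gamma^+$ and that $\Gamma^+$ is $(3,3,c)$ or appears in Table \ref{t:minus}. Some period occurs an odd number of times, so $\Gamma/\Gamma^+$ acts on the quotient sphere as a reflection. The orbifold of $\Gamma$ is a disc, determined by which equal periods are interchanged. Comparing with the subgroups of index two of a triangle reflection group, we obtain
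\begin{equation}\label{e:incl}
\parbox{0.85\textwidth}{if $\Gamma^+=(3,3,c)$, $(2,c,c)$ or $(2,2,2,c)$, then $\Gamma$ is isomorphic to a subgroup of finite index of $\Delta_{2,3,2c}$, $\Delta_{2,4,c}$ or $\Delta_{2,4,2c}$, respectively.}
\end{equation}

\section{Homomorphisms from $\PGL_2$}\label{s:pgl}

In the next proof, the part using the principal homomorphism can also be read off from \cite{ALS}. The subgroup $B_l\times B_k<D_r$ is taken from \cite[\S4]{LLM2}.

\begin{prop}\label{p:pgl}
The group $\Gamma$ is $X$-saturated unless $(\Gamma^+,X)$ appears in Table \ref{t:rigid} or one of the following holds:
\begin{enumerate}[(a)]
\item $X=A_{n-1}$ with $3\leq n<\kappa$.
\item $X=B_3$ or $D_4$, and $\Gamma^+=(2,3,c)$ or $(3,3,c)$.
\item $X=D_5$ and $\Gamma^+=(2,3,c)$.
\item $X=E_6$ and $\Gamma^+=(2,4,5)$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $\rho_0$ come from the principal homomorphism. By Theorem \ref{t:dyn}, $\fm$ is nonzero and generates $\g$ together with $\fs$ in these cases:
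\begin{itemize}
\item $A_1$ if $r_2>0$, and $A_{n-1}$ if $n\geq\kappa$;
\item $C_2$, $B_3$, $D_4$ if $r_4>0$, and $G_2$ if $r_6>0$;
\item $B_r$ ($r\geq4$) and $C_r$ ($r\geq3$), since $r_4+r_6>0$;
\item $F_4$, $E_7$, $E_8$, since $r_{12}>0$.
\end{itemize}

For $D_r$ with $r\geq5$ use $V_{2l+1}\oplus V_{2k+1}$, where $l+k=r-1$ and $l-k\in\{2,3\}$. Let $\fa$ be the subalgebra generated by $\fm\cap\fso_{2l+1}$. It is nonzero, as $l\geq3$ and $r_4+r_6>0$. It is normalised by the principal $\fsl_2$ of $\fso_{2l+1}$. Since $\fa+\fsl_2$ is simple by Theorem \ref{t:dyn}, $\fa$ contains this $\fsl_2$. So the algebra generated by $\fm$ and $\fs$ contains $\fsl_2\times\fsl_2$, which is irreducible on
$$V_{2l+1}\otimes V_{2k+1}=\bigoplus_{e=l-k}^{r-1}V_{2e+1}.$$
This space generates $\g$, so it suffices that $\fm$ meet it. It contains $V_7\oplus V_{11}$ if $r\geq6$, and $V_5\oplus V_7$ if $r=5$. Only case (c) remains.

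For $E_6$ use the principal homomorphism into the subgroup ${\rm PSp}_8$, the centraliser of an outer involution. Then $\mathfrak e_6=\fsp_8\oplus M$, where $M$ is irreducible under $\fsp_8$ and
\begin{equation}\label{e:c4}
\fsp_8=V_3\oplus V_7\oplus V_{11}\oplus V_{15},\qquad M=V_5\oplus V_9\oplus V_{11}\oplus V_{17}.
\end{equation}
The spaces $\fm\cap\fsp_8$ and $\fs$ generate $\fsp_8$. Also $\fm$ meets $M$ if $r_5+r_6>0$, that is, if $\Gamma^+\neq(2,4,5)$.
\end{proof}

\section{The tensor product method}\label{s:tensor}

Let $\Delta_{2,b,c}$ be generated by reflections $s_1,s_2,s_3$, with $x=s_1s_2$, $y=s_2s_3$, $z=s_3s_1$. Let $j\not\equiv0\pmod b$ and $k\not\equiv0\pmod c$. By prescribing a Gram matrix in $\fsl_2$, we find $u_1,u_2,u_3\in\SL_2(\C)$ of trace zero such that $u_1u_2$, $u_2u_3$, $u_3u_1$ have eigenvalues $\pm i$, $e^{\pm\pi ij/b}$, $e^{\pm\pi ik/c}$. The assignment $s_t\mapsto u_t$ defines a two-dimensional projective representation $U_{j,k}$, and $U_{1,1}=V_2$. Let $A_{j,k}=\fsl(U_{j,k})$.

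Suppose $j/b\pm k/c\not\equiv1/2\pmod1$. Then the Gram matrix is nonsingular, and $U_{j,k}$ is irreducible on $T_{2,b,c}$. If moreover $y$ and $z$ act projectively with order at least $3$, then $A_{j,k}$ is irreducible, and the image is finite or dense. If also $k\not\equiv\pm1\pmod c$, Goursat's lemma shows that the closure of the image under the pair $(U_{j,k},V_2)$ contains $1\times\PGL_2$. In that case each $A_{j,k}\otimes V_n$ is irreducible.

Let $N_m(j)$ be the number of integers in $[-e,e]$ congruent to $j$ modulo $m$, and put $f_m(j)=N_m(0)+2N_m(j)$. Counting eigenvalues gives
\begin{equation}\label{e:AV}
h(A_{j,k}\otimes V_{2e+1})=3(2e+1)-f_2(1)-f_b(j)-f_c(k).
\end{equation}

\begin{prop}\label{p:orth}
The group $\Delta_{2,3,c}$ is $D_4$-saturated for $c\geq7$. It is $B_3$-saturated and $D_5$-saturated for $c\geq9$.
\end{prop}

\begin{proof}
By Theorem \ref{t:def} it suffices to give a representation $M\oplus M'$ in $\SO(M)\times\SO(M')$ such that $M\otimes M'$ is irreducible and $h(M\otimes M')>0$.

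For $D_4$ take $V_5\oplus A_{1,k}$, with $k=3$, or $k=4$ if $c=18$. Then (\ref{e:AV}) gives $15-7-5-1=2$.

For $D_5$ take $V_7\oplus A_{1,k}$, with $k=4$, or $k=5$ if $c=24$. Then (\ref{e:AV}) gives $21-11-7-1=2$.

For $B_3$ take $V_3\oplus M'$ with $M'=U_{1,k}\otimes U_{1,k'}$. Here $(k,k')=(6,2)$, or $(7,3)$ if $c\in\{12,36\}$. The matrices $u_t\otimes u'_t$ give a linear representation in $\SO_4$, in which $z$ has eigenvalues $e^{\pi i(\pm k\pm k')/c}$. The modules $V_3$, $A_{1,k}$, $A_{1,k'}$ are irreducible and pairwise non-isomorphic. Hence $M'$ is irreducible, and so is $V_3\otimes M'$ by Goursat's lemma. Finally $h(V_3\otimes M')=12-6-4-0=2$.
\end{proof}

\begin{lem}\label{l:tensor}
Let $U$ be a two-dimensional projective representation of $\Gamma$, and put $A=\fsl(U)$. Assume that the closure of the image of $\Gamma^+$ under $(U,V_2)$ is a product $K\times\PGL_2$. Then $\Gamma$ is $A_{2m-1}$-saturated in each of the following cases:
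\begin{enumerate}[(i)]
\item $A$ is irreducible under $K$, and $h(A\otimes V_{2e+1})>0$ for some odd $e<m$.
\item $K$ is dihedral of order at least $6$, so that $A=\epsilon\oplus D$ with $D$ irreducible of dimension $2$, and $h(D\otimes V_{2e+1})>0$ both for $e=1$ and for some even $e$ with $0<e<m$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{t:def} to $U\otimes V_m$. The module $\g$ is multiplicity free, and for $\alpha,\beta\in A$ we have
$$2[\alpha\otimes v,\beta\otimes w]=(\alpha\beta+\beta\alpha)\otimes[v,w]+[\alpha,\beta]\otimes(vw+wv),$$
where $\alpha\beta+\beta\alpha$ is scalar.

In case (i) the algebra generated by $\fm$ and $\fs$ has the form $1\otimes\fa+A\otimes\fb$, with $\fsl_2\subset\fa\subset\fsl_m$ and $V_{2e+1}\subset\fb\subset\fgl_m$. We have $[\fa,\fb]\subset\fb$ and $[\fb,\fb]\subset\fa$, and $\fb$ is closed under anticommutators. Put $\fb_0=\fb\cap\fsl_m$. By Theorem \ref{t:dyn} the Lie algebra $\fa+\fb_0$ is simple, and $\fa\cap\fb_0$ is an ideal in it.

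Suppose this ideal is zero. Then $\fa+\fb_0$ has an involution which centralises the principal $\fsl_2$ and is $-1$ on $\fb_0$. Such an involution is outer, so $\fa+\fb_0=\fsl_m$ and $\fa$ is $\fso_m$ or $\fsp_m$. But then $\fa$ contains $V_{2e+1}$, as $e$ is odd, a contradiction. Hence $\fa=\fb_0$. Now $\fb+\C$ is an irreducible associative algebra, so $\fa=\fsl_m$ and $\fb=\fgl_m$.

In case (ii) the algebra has the form $1\otimes\fa+\epsilon\otimes\fc+D\otimes\fb$, where $\fb$ contains $V_3$ and $V_{2e+1}$ with $e$ even. Then $\fa$ contains $\fsl_2$ and $[V_3,V_{2e+1}]=V_{2e+1}$, so $\fa=\fsl_m$. It follows in turn that $\fb\supset\fsl_m$, $\fc=\fgl_m$ and $\fb=\fgl_m$.
\end{proof}

\begin{prop}\label{p:tensor}
The group $\Gamma$ is $A_{n-1}$-saturated if $(\Gamma^+,n)$ appears in Table \ref{t:tensor}, or if $n=4$ and $\kappa=5$.
\end{prop}

\begin{table}[ht]
\centering
\caption{Data for Lemma \ref{l:tensor}, with $U=U_{j,k}$ and $n=2m$}\label{t:tensor}
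\begin{tabular}{|l|l|l|l|l|}\hline
$\Gamma^+$&$n$&$(j,k)$&$e$&$h$\\\hline
$(2,3,7)$&$20$&$(1,3)$&$9$&$57-29-19-7$\\
$(2,3,8)$&$12,14$&$(1,2)$&$5$&$33-17-11-3$\\
$(2,3,c)$, $c\geq9$&$8$&$(1,4)$; $(1,5)$ if $c=24$&$3$&$21-11-7-1$\\
$(2,4,6)$&$8,10$&$(1,2)$&$3$&$21-11-5-3$\\
$(2,b,c)$, $5\leq b<c$&$4$&$(2,2)$; $(2,3)$ if $\frac2b+\frac2c=\frac12$&$1$&$9-5-1-1$\\\hline
$(2,4,5)$&$14$&$(2,2)$&$1,\ 6$&$2-0,\ 6-4$\\
$(2,4,c)$, $c\geq7$&$6$&$(2,3)$&$1,\ 2$&$2-0,\ 2-0$\\\hline
\end{tabular}
\end{table}

\begin{proof}
The first five rows follow from Lemma \ref{l:tensor}(i) and (\ref{e:AV}). The last two follow from Lemma \ref{l:tensor}(ii), since there $h(D\otimes V_{2e+1})=N_2(1)-2N_c(k)$.

For the remaining groups with $\kappa=5$ we use Lemma \ref{l:tensor}(i) with $e=1$, together with (\ref{e:incl}).
\begin{itemize}
\item If $\Gamma^+=(2,c,c)$, restrict $U_{1,2}$ from $\Delta_{2,4,c}$, or $U_{1,3}$ if $c=8$. Then $h=9-5-1-1$.
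\item If $\Gamma^+=(2,2,2,c)$, restrict $U_{1,2}$ from $\Delta_{2,4,2c}$. Then $h=18-15-1$.
\item If $\Gamma^+=(2,2,2,2,2)$, the Teichm\"uller space of $\Gamma$ has positive dimension. Let $U$ be a second, non-conjugate realisation of $\Gamma$ as a lattice. Then $h=27-25$.
\end{itemize}
In the first two cases $A$ has odd dimension, so it stays irreducible on a subgroup of index two.
\end{proof}

\section{The multiplier method}\label{s:mult}

In this section $\Gamma=\Gamma^+$ has genus zero. Put $P(n)=P_\Gamma(n)=r_2+\dots+r_n$. Lift an $n$-dimensional projective representation $V$ to matrices $x_j$ with product $1$. Then $h(\fsl(V))=2p$, where
\begin{equation}\label{e:p}
2p=2+(d-2)n^2-\sum(\text{eigenvalue multiplicities of the }x_j)^2.
\end{equation}
The multiplicities on $V_n$ are \emph{balanced}, that is, as nearly equal as the orders $m_j$ allow. Hence $p\leq P(n)$, with equality exactly for balanced multiplicities. In the same way $h(\fsl(V))\leq2P(n)$ in any genus.

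Let $N={\rm lcm}(m_j)$. The scalar $\mu=\prod x_j^N$ does not depend on the lift, and we call it the \emph{multiplier}. If $m$ eigenvalues are chosen from each $x_j$ and their total product is $1$, then $\mu^m=1$. The dual has multiplier $\mu^{-1}$. So $V$ is not projectively self-dual if $\mu^2\neq1$.

Eigenvalue multiplicities define a dimension vector for a star-shaped quiver, as in \cite{CS}. We need the following form of \cite[Theorem 1.1]{CS}.

\begin{thm}[Crawley-Boevey and Shaw]\label{t:cs}
Take semisimple classes in $\GL_n(\C)$ whose determinants have product $1$ and whose dimension vector $\alpha$ is a root. Assume that $p(\alpha)>\sum p(\beta_t)$ for every decomposition $\alpha=\sum\beta_t$ into at least two positive roots, each with eigenvalue product $1$. Then the classes contain an irreducible tuple with product $1$.
\end{thm}

Balanced multiplicities give a root, by \cite[Theorem 1.8]{CS} applied to $V_n$. For a quiver of finite, affine or hyperbolic type, every nonzero vector with $p\geq0$ is a root \cite[Proposition 5.10]{Kac}.

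\begin{lem}\label{l:cliff}
Let $V$ be an irreducible projective representation of dimension $n$. Let $H$ be the closure of its image, and suppose that $h(\fh)=2p>0$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $V$ is induced from a $w$-dimensional representation $V'$ of a subgroup $\Gamma'$ of index $n/w>1$ and genus $g'$, and $p\leq g'+\frac12h(\fsl(V'))\leq g'+P_{\Gamma'}(w)$.
\item $V=V'\otimes V''$ with both dimensions greater than $1$, and $2p\leq h(\fsl(V'))+h(\fsl(V''))$.
\item $H^\circ$ is semisimple and irreducible on $V$, and $H$ permutes its simple factors transitively.
\end{enumerate}
\end{lem}

\begin{proof}
As $H^\circ\neq1$, the three alternatives follow from Clifford's theorem. In (a), $\fh$ is a direct summand of $\Ind_{\Gamma'}^\Gamma{\rm End}(V')$, and Shapiro's lemma gives the bound. In (b), $\fh$ is a direct summand of $\fsl(V')\oplus\fsl(V'')$.
\end{proof}

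In Table \ref{t:mult}, put $\zeta=e^{2\pi i/m_j}$ for the generator $x_j$. A tuple lists the multiplicities of $1,\zeta,\zeta^2,\dots$, and a set lists the exponents of simple eigenvalues. In rows 2--8 the last generator is then multiplied by a scalar $\lambda$ which makes the product of the determinants $1$. Thus $\mu=\lambda^N$.

\begin{table}[ht]
\centering\small
\caption{Data for Proposition \ref{p:mult}}\label{t:mult}
\begin{tabular}{|l|l|l|l|l|}\hline
&$\Gamma$&$n$&eigenvalues&$p$\\\hline
1&$(2,3,7)$&$8$--$11$, $13$, $15$--$19$&those of $V_n$ in $\SL_n$, with&$P(n)$\\
&$(2,3,8)$&$7,9,10,11,13$&$z$ multiplied by $e^{2\pi i/n}$&\\
&$(2,4,5)$&$6,7,9,11,13$&&\\
&$(2,4,6)$&$5,7,9$&&\\\hline
2&$(2,3,7)$&$12$&$(6,6),(5,4,3),(2,2,2,2,2,1,1)$&$1$\\
3&$(2,3,7)$&$14$&$(7,7),(5,5,4),(3,2,2,2,2,2,1)$&$2$\\
4&$(2,3,8)$&$8$&$(4,4),(3,3,2),(2,0,1,1,1,1,1,1)$&$1$\\
5&$(2,4,5)$&$8$&$(4,4),(3,1,2,2),(2,2,2,1,1)$&$1$\\
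6&$(2,2,2,3)$&$4$&$(3,1),(2,2),(2,2),(2,1,1)$&$1$\\\hline
7&$(2,3,c)$, $c\geq9$&$6$&$(3,3),(2,2,2),\{0,1,2,3,4,6\}$&$1$\\
&$(2,4,c)$, $c\geq7$&$4$&$(2,2),(1,1,1,1),\{0,1,2,4\}$&\\\hline
8&$(2,3,c)$, $c\geq9$&$7$&balanced, the exponents of the last&$1$\\
&$(2,4,c)$, $c\geq7$&$5$&generator having sum $1$ modulo $c$&\\
&$(2,2,2,c)$, $c\geq4$&$3$&&\\\hline
\end{tabular}
\end{table}

\begin{prop}\label{p:mult}
If $(\Gamma,n)$ appears in Table \ref{t:mult}, then $\Gamma$ is $A_{n-1}$-saturated. Moreover $T_{2,4,5}$ is $E_6$-saturated.
\end{prop}

\begin{proof}
In the range of row 1 the nonzero $r_k$ all equal $1$. They occur at $k=6,12,14,18$ for $(2,3,7)$, at $k=6,8,12$ for $(2,3,8)$, at $k=4,8,10,12$ for $(2,4,5)$, and at $k=4,6,8$ for $(2,4,6)$.

\emph{Existence.} The multiplicities are balanced or the quiver is hyperbolic, so we have a root in each case. In rows 3--6 the determinant condition gives $\mu$ order $n$. In row 8 the same is true if $n\mid c$, and it can be arranged by the choice of $\lambda$ otherwise. In these rows there are no decompositions to consider. In row 7 we have $P(m)=0$ for all $m<n$.

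In row 1, $\mu=\pm e^{2\pi iN/n}$. Its order is $n$ if $n$ is prime. It is divisible by $3$ if $n=6,9,18$, by $5$ if $n=10,15$, and by $n/2$ if $n=8,16$. The dimensions $n_t$ in a decomposition are multiples of this order. The values of $r_k$ then give $\sum P(n_t)<P(n)$, except for the decomposition $9=3+6$ for $(2,3,7)$.

In row 2, $\mu^2$ has order $3$. Replacing $\lambda$ by $i\lambda$ if necessary, $\mu$ has order $6$, which leaves only $12=6+6$.

Now a six-dimensional vector for $(2,3,7)$ with $p>0$ is balanced, and its determinant condition forces $\mu=-1$. So all parts have $p=0$ in these two remaining decompositions. Theorem \ref{t:cs} gives an irreducible representation in every row.

\emph{Density.} Suppose its component contains no dense representation. By Theorem \ref{t:def}(i) there is an irreducible $V$, with the same eigenvalues, such that $H\neq\PGL(V)$ and $h(\fh)=2p$. It is not projectively self-dual. Outside row 7 this holds because $\mu^2\neq1$. In row 7 it holds because no map $t\mapsto\pm t+t_0$ of $\Z/c$, other than the identity, preserves the exponents of $z$. We go through the cases of Lemma \ref{l:cliff}.

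\emph{Case (a), rows 1--5.} Put $\nu=1-1/a-1/b-1/c$, so that $n\nu<1$. The group $\Gamma'$ has Euler characteristic $-n\nu/w$. Hence $g'\leq1$, and $g'=1$ requires $n\nu/w\geq1/2$. The latter forces $w=1$ and so $p=1$. But $n\nu<1/2$ whenever $p=1$. Thus $g'=0$.

It follows that $r_k(\Gamma')\leq1+kn\nu/w<2$ for $k\leq w$, and therefore $w\geq p+1$. This disposes of $(2,4,6)$. It also disposes of $(2,3,7)$, which has no proper subgroup of index less than $7$.

For $(2,3,8)$ and $n=8$ the index is $2$ or $4$. In these actions $z$ is a single cycle, so its spectrum would be invariant under $-1$, which it is not. For $n=9$ we have $\Gamma'=(2,4,8)$ and $P_{\Gamma'}(3)=0$. For $n=10$ we have $\Gamma'=(3,3,4)$ and $P_{\Gamma'}(5)=1<p$.

For $(2,4,5)$ the only proper subgroup of index at most $4$ is $(2,5,5)$. If $n=6$, then $P_{\Gamma'}(3)=0$. If $n=8$, the spectrum of $y$ would be invariant under $-1$, which it is not.

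\emph{Case (a), rows 6--8.} Suppose $w=1$. Then $g'\geq1$, so the total ramification is at least $2n$. In row 6, $x_1$ acts as at most one transposition, and the total is at most $7$. In row 8 the totals are at most $13$, $9$ and $5$. In row 7 the bound $2n$ is reached only if $z$ is an $n$-cycle. This is impossible, since the spectrum of $z$ has no rotational symmetry. For the same reason $z$ is never transitive on the blocks in row 7.

So in row 7 we are left with $w=2$ and $\Gamma'=(2,c/2,c)$ or $(2,c,c)$, where $P_{\Gamma'}(2)=0$. In row 6 we are left with $w=2$ and $\Gamma'=(2,2,3,3)$. There $x_1$ is scalar on one block, so $h(\fsl(V'))=0$.

\emph{Case (b).} We have $n\neq4$, since $V$ is not self-dual. For every other factorisation $n=n'n''$ we have $P(n')+P(n'')<p$, except for $2\cdot6$ in row 2 and $2\cdot4$ in row 5. There the larger factor must be balanced. Then $y$ has equal multiplicities on $V$, contrary to the table.

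\emph{Case (c).} The $H^\circ$-module $V$ is not self-dual. If $H^\circ$ is not simple, then $n=9$ or $16$, and two factors are interchanged. So $p\leq P_{\Gamma'}(\sqrt n)$ for a subgroup $\Gamma'$ of index two. This excludes $(2,3,7)$, so $n=9$. For $(2,3,8)$, $(2,4,5)$, $(2,4,6)$ the number $P_{\Gamma'}(3)$ is at most $1,0,2$, whereas $p=2,2,3$.

If $H^\circ$ is simple, then $H=H^\circ$, because an outer automorphism would dualise $V$. The possibilities are $A_2$ with $n=6,10,15$; $A_3$ with $n=10$; $A_4$ with $n=10,15$; $A_5$ with $n=15$; and $D_5$ with $n=16$. By (\ref{e:law}) we get $p\leq0$ if $n\leq10$, and $p\leq1$ otherwise. Both contradict the table. This proves the first assertion.

Finally take the dense representation $V$ of $T_{2,4,5}$ with $n=6$, and multiply $x$ and $z$ by $-1$. Its eigenvalues are now those of $V_6$, except that $z$ is multiplied by a cube root of unity. Through the subgroup $A_1A_5$ we obtain an action of $T_{2,4,5}$ on
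$$\mathfrak e_6=\fsl(V_2)\oplus\fsl(V)\oplus(V_2\otimes\Lambda^3V).$$
The last summand is irreducible. It has the same value of $h$ as
$$V_2\otimes\Lambda^3V_6=V_3\oplus2V_5\oplus V_7\oplus V_9\oplus V_{11},$$
namely $2$. Theorem \ref{t:def} applies.
\end{proof}

\section{A rigid representation of dimension four}\label{s:four}

Four positive cases remain. They use a rigid system of rank four of a type going back to Goursat.

\begin{prop}\label{p:four}
The group $\Delta_{2,4,5}$ is $A_9$-saturated and $A_{11}$-saturated, $\Delta_{2,4,6}$ is $A_5$-saturated, and $T_{2,3,8}$ is $D_5$-saturated.
\end{prop}

\begin{proof}
Let $T$ be the triangle group in question, and put $\zeta=e^{2\pi i/c}$ and $\omega=e^{2\pi i/3}$. Prescribe the spectra
$$x:(1,1,-1,-1),\qquad y:(1,1,-1,i)\ \text{ or }\ (1,1,\omega,\omega^2),\qquad z:\lambda(1,\zeta,\zeta^2,\zeta^4),$$
where $\lambda=e^{2\pi i\theta}$ and $\theta=17/80,\,1/48,\,1/32$ for $c=5,6,8$. The quiver has type $E_7$, we have $p=0$, and $\mu$ has order $4$. Theorem \ref{t:cs} gives an irreducible representation $R$, and it is determined by these spectra \cite{Ka}.

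Let $B$ be $\Lambda^2R$, rescaled so that $x,y,z\in\SO(B)$. On $B$ the multiplicities of $x$ are $2$ and $4$. If $b=4$, the eigenvalues of $y$ are the primitive eighth roots of unity, one conjugate pair being double. The multiplier of $B$ is $-1$, so its constituents have even dimension. If the semisimple module $B$ were reducible, it would have a nondegenerate irreducible submodule of dimension two. On it $y$ and $z$ would be rotations and would commute. Hence $B$ is irreducible.

The reflection $s_2$ inverts $x$ and $y$. By rigidity it carries $R$ to $R^*$, and so $B$ to $B^*\cong B$. Thus $B$ extends projectively to the reflection group, with $s_2$ acting as some $u\in\GL(B)$ with $u^2=1$.

\emph{The case $(2,4,6)$.} On $B$ the eigenvalues of $z$ are the six roots of $t^6=-1$. Therefore
$$h(S^2B)=21-13-5-3=0,\qquad h(\Lambda^2B)=15-7-5-3=0,\qquad h(\fsl(B))=2.$$
Suppose that Theorem \ref{t:def}(i) gives a non-dense deformation $V$ with $h(\fh)=2$.

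The spectra of $x$ and $y$ have no rotational symmetry. So a bilinear form preserved up to scalars would be invariant. Then $\fh$ would lie in its Lie algebra of isometries, which is $S^2V$ or $\Lambda^2V$, and $h(\fh)=0$. Thus $V$ is not self-dual. As $P(3)=0$, cases (b) and (c) of Lemma \ref{l:cliff} are impossible.

In case (a), index $2$ is excluded by the spectra of $x$ and $y$. For index $3$ we have $\Gamma'=(2,2,2,4)$. As $x$ has trace $\pm2$, it is scalar on the block it fixes, and so $h(\fsl(V'))=0$. For index $6$, $x$ has at least two fixed points. The ramification is then at most $2+4+5<12$, and $g'=0$. This contradiction proves saturation.

\emph{The case $(2,4,5)$.} The spectrum of $y$ shows that $R$ is neither projectively self-dual nor induced. So its image in $\PGL_4$ is finite or dense. Suppose it is finite, so that $R$ is unitary. The element $xy\cdot yx$ is a reflection, so $xy$ and $(yx)^{-1}$ differ by a matrix of rank one. Their eigenvalues must then interlace on the circle \cite{BH}. In units of $2\pi/80$ the arguments are $31,47,63,79$ and $1,17,33,49$, which do not interlace. Hence $R$ is dense, and $B$ is dense in $\SO(B)$.

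For $A_{11}$ start from $V_2\otimes B$. The module $V_3\otimes\fso(B)=V_3\otimes\fsl(R)$ is irreducible, with $h=45-23-11-9=2$. In the notation of the proof of Lemma \ref{l:tensor}(i), $\fb$ contains $\fso(B)$ and is closed under anticommutators. So $\fb=\fgl(B)$ and $\fa=\fsl(B)$, and Theorem \ref{t:def} applies.

For $A_9$, choose the sign of $x$ so that $z^5=1$ on $B$. The involution $u$ preserves the quadratic form up to sign. If the sign were negative, $iu$ would be orthogonal with square $-1$. It would lie in $\SO(B)$, and $R$ would be projectively self-dual. So $u\in{\rm O}(B)$.

Put $M=U_{1,1}\otimes U_{2,3}$. On both $M$ and $B$ we have $x^2=z^5=1$ and $y^4=-1$. So $M\oplus B$ defines a map $\Delta_{2,4,5}\to\Aut(\fso_{10})$. The module $M\otimes B$ is irreducible, with $h=24-12-6-4=2$. By Theorem \ref{t:def} we can deform $M\oplus B$ to a representation $V$ in which $T$ is dense in $\PSO_{10}$. Now $h(S^2V)=55-31-13-11=0$, and the trivial module has $h=-2$. So the irreducible complement of $\fso(V)$ in $\fsl(V)$ has $h=2$. A second application of Theorem \ref{t:def} gives $A_9$.

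\emph{The case $(2,3,8)$.} Put $M=U_{1,1}\otimes U_{1,2}$. In units of $2\pi/16$, the eigenvalues of $z$ have arguments $\pm1,\pm3$ on $M$ and $\pm3,\pm5,\pm7$ on $B$. So $M\oplus B$ gives an irreducible map $T\to\PSO_{10}$, and $h(M\otimes B)=24-12-8-2=2$.

A nearby representation which is reducible on $\C^{10}$ is conjugate into $\SO(M)\times\SO(B)$. Such representations have codimension $2$. Hence a general member $V$ of the component is irreducible on $\C^{10}$. If no member is dense, we can choose such a $V$ with $h(\fh)>0$ and apply Lemma \ref{l:cliff}.

In case (a), index $2$ is excluded by the spectrum of $z$. There is no subgroup of index $5$, and subgroups of index $10$ have genus zero. Case (b) is excluded by $P(5)=0$. In case (c), the only proper irreducible orthogonal possibility is the adjoint group of type $C_2$. This is excluded by (\ref{e:law}).
\end{proof}

\section{Obstructions from Scott's inequality}\label{s:neg}

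Scott's inequality was applied to symmetric and exterior squares of representations of $T_{2,3,7}$ in \cite{DTZ}. We use the same idea, combined with the restrictions that reflections impose on conjugacy classes.

Call $u\in\GL(V)$ \emph{real} if it is a product of two elements of square $1$. For semisimple $u$ this means that the spectrum is invariant under inversion. Put $S(u)=\dim(S^2V)^u$ and $L(u)=\dim(\Lambda^2V)^u$. If $u$ is real and semisimple, with multiplicities $n_\lambda$, then
\begin{equation}\label{e:SL}
L(u)=\binom{n_1}2+\binom{n_{-1}}2+\frac12\sum_{\lambda\neq\pm1}n_\lambda^2,\qquad S(u)=L(u)+n_1+n_{-1}.
\end{equation}
It follows that $S(u)\geq\frac12\dim V$. If $\dim V=2k$, then $L(u)\geq k$ when $\det u=1$, while $L(u)\geq k-1$ and $S(u)\geq k+1$ when $\det u=-1$. These bounds extend to all real $u$ by semicontinuity, because pairs of unitary involutions are Zariski dense among pairs of involutions.

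\begin{lem}\label{l:real}
Let $((m_1,\dots,m_d),A_{n-1})$ appear in Table \ref{t:minus}. Let $x_1,\dots,x_d\in\GL_n(\C)$ be real, with product $1$, and with $x_j^{m_j}$ scalar whenever $m_j$ is finite. Then they do not generate a Zariski dense subgroup of $\PGL_n$.
\end{lem}

\begin{proof}
Suppose they do. Then Scott's inequality holds for $S^2V$ and $\Lambda^2V$. It still holds after two of the $x_j$ are multiplied by $i$ and $-i$, an operation we call \emph{twisting}.

\emph{Odd $n$.} Here $n<\kappa$. Let $u=x_j$, with $m=m_j$ finite. Changing the sign of $u$, we may assume that $n_1$ is odd, and then $u^m=1$. Build the spectrum from a single eigenvalue $1$ by adding pairs $\lambda,\lambda^{-1}$. The successive increments of $S$ are $1,3,5,\dots$ for each pair with $\lambda\neq\pm1$. They are $5,9,13,\dots$ for $\lambda=1$ and $3,7,11,\dots$ for $\lambda=-1$. Arranged in increasing order, the available increments are the numbers $1+2\lfloor e/m\rfloor$ for $e=2,4,6,\dots$. Hence
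$$S(u)\geq\sum_{e<n,\ e\ \rm even}\bigl(1+2\lfloor e/m\rfloor\bigr).$$
This is the value on $S^2V_n=\bigoplus_{e<n,\ e\ \rm even}V_{2e+1}$. For $m=\infty$ we have the same bound as for large finite $m$. So $h(S^2V)\leq-2+2(r_3+r_5+\dots+r_n)=-2$, a contradiction.

\emph{Triangles, $n=2k$.} If $x^2=1$ then $S(x)\geq k^2+k$, with equality only if $x$ has trace zero. If $x^2=-1$ then $L(x)=k^2$ and $\det x=1$. So one of the following holds:
\begin{align*}
(+)\quad&x^2=1\ \text{ and }\ S(y)+S(z)\leq k^2;\\
(-)\quad&x^2=-1,\ \det y=\det z\ \text{ and }\ L(y)+L(z)\leq k^2-k.
\end{align*}
Real elements of odd projective order have determinant $1$. For orders $3$ and $7$, formula (\ref{e:SL}) gives these minimum values:
$$\begin{array}{l|rrrrrrrr}
k&2&3&4&5&6&7&8&9\\\hline
S,\ \text{order }3&4&7&12&19&26&35&46&57\\
S,\ \text{order }7&2&3&6&9&12&15&20&25\\
L,\ \text{order }3&2&5&10&15&22&31&40&51\\
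L,\ \text{order }7&2&3&4&7&10&13&18&23
\end{array}$$
They contradict both $(+)$ and $(-)$ for $(2,3,7)$. With the general bounds for $z$, they do so for every $(2,3,c)$ when $k\leq3$.

Five cases remain, and we list them below. In each, either the minimum values already contradict the condition, or they force equality and so determine the spectrum shown. We then twist $x$ and that generator, and Scott's inequality fails. Here $Z_m$ denotes the set of $m$-th roots of $1$, and $Z'_m$ the set of $m$-th roots of $-1$.
$$\begin{array}{lll|l|l|l}
&k&&\text{minima}&\text{spectrum}&\text{after twisting}\\\hline
(2,3,8)&4&(+)&12+4&z:Z'_8&L:\ 16+10+4>28\\
&&(-)&10+4>12&&\\
(2,3,8)&5&(+)&19+7>25&&\\
&&(-)&15+5&z:Z_8,\pm1&S:\ 30+19+8>55\\
(2,4,c)&2&(+)&2+2&y:Z'_4&L:\ 4+2+2>6\\
&&(-)&1+1&y:Z_4&S:\ 6+3+3>10\\
(2,4,5)&3&(+)&5+5>9&&\\
&&(-)&3+3&y:Z_4,\pm1&S:\ 12+6+5>21\\
(2,4,5)&4&(+)&8+8&y:Z'_4,Z'_4&L:\ 16+8+6>28\\
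&&(-)&6+6&y:Z_4,Z_4&S:\ 20+10+8>36
\end{array}$$

\emph{The groups $(2,2,2,3)$ and $(2,2,2,4)$, $n=4$.} We need $\sum S(x_j)\leq20$ and $\sum L(x_j)\leq12$. None of $x_1,x_2,x_3$ is scalar. So each is of one of three kinds: a reflection up to sign, with $S=7$; of trace zero and square $1$, with $S=6$; or of square $-1$, with $S=L=4$. Let $t$ be the number of the first kind.

Suppose that the spectrum of $x_4$ is a coset of $Z_4$. By twisting with $x_4$ we can make all three squares $1$, and this forces $t=0$. We can then make all three squares $-1$, and $\sum L>12$.

Otherwise $S(x_4)\geq4$, so $t\leq1$. If $t=1$ then $\det x_4=-1$, so $S(x_4)=7$ and $\sum S\geq22$. If $t=0$, twisting makes the three squares equal, and then $\sum S\geq22$ or $\sum L>12$.
\end{proof}

\begin{prop}\label{p:negA}
The pairs of type $A$ in Theorem \ref{t:main}, including the non-cocompact ones, are not saturated.
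\end{prop}

\begin{proof}
Table \ref{t:rigid} follows from (\ref{e:law}). In the remaining cases of Theorem \ref{t:main}(ii), the orbifold is a disc whose interior cone points, if any, have order two. So $\Gamma$ is generated by half-turns $t_1,\dots,t_l$ and reflections $s_0,\dots,s_v$, where $s_v=t^{-1}s_0t$ and $t=t_1\cdots t_l$. Given a projective representation, lift the $t_j$ and $s_0,\dots,s_{v-1}$ to matrices of square $1$, and define $s_v$ by the relation. The elements
$$s_0s_1,\ \dots,\ s_{v-1}s_v,\ t_l,\ \dots,\ t_1,\ s_0t_1s_0,\ \dots,\ s_0t_ls_0$$
are real lifts of canonical generators of $\Gamma^+$, with product $1$. Lemma \ref{l:real} applies.

For the entries of Table \ref{t:plus} we have $P(n)=1$, so a nonrigid dense representation of $\Gamma^+$ is balanced. If $n\neq6$, the spectrum of one generator is a coset of $Z_n$. Each of the other generators can be scaled to be real, since all but at most two of its possible eigenvalues have the same multiplicity. The first generator then has determinant $\pm1$, so it is real too.

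If $n=6$, scale so that $z$ is real and $y^3=1$. Then $x$ has eigenvalues $\pm\lambda$ with $\lambda^6=\pm1$. Moving a cube root of unity from $x$ to $y$, we get $\lambda^4=1$, and all three generators are real. In every case Lemma \ref{l:real} applies.
\end{proof}

\begin{prop}\label{p:negO}
The groups $T_{2,3,7}$, $T_{2,3,8}$ and $T_{3,3,4}$ are not $B_3$-saturated. The groups $T_{2,3,7}$ and $\Delta_{2,3,8}$ are not $D_5$-saturated.
\end{prop}

\begin{proof}
Let $V$ be the natural module of a nonrigid dense representation. Conjugacy classes have even dimension, so $h(\g)\geq2$. Thus $L(x)+L(y)+L(z)\leq\dim\g-2$.

In $\SO_7$ the minima of $L$ for orders $2,3,4,7$ are $9,7,5,3$. For $(2,3,7)$ this forces the classes occurring in $V_7$. But $\Lambda^3V$ is irreducible, while $\Lambda^3V_7=V_1\oplus V_5\oplus V_7\oplus V_9\oplus V_{13}$ has $h=-2$.

For $(3,3,4)$ we get $n_1(x)=n_1(y)=3$ and $L(z)=5$. Scott's inequality for $V$ gives $n_1(z)=1$, so $-1,i,-i$ are double eigenvalues of $z$. Lift $x$ and $y$ to elements of order $3$ in ${\rm Spin}_7$. Each fixes a $4$-space in the spin module, and both lifts of $z$ fix a $2$-space. This violates Scott's inequality. The result for $T_{2,3,8}$ follows, as it contains $T_{3,3,4}$.

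For $D_5$, lift to $x,y,z\in\SO_{10}$ with $xyz=y^3=1$ and $z^c=\pm1$, taking $z^7=1$ if $c=7$. We have $L(x)\geq21$, $L(y)\geq15$ and $L(z)\geq5$, and the sum is at most $43$. So $x^2=1$ with multiplicities $4$ and $6$, $n_1(y)\in\{2,4\}$, and $L(z)\leq7$.

Suppose $n_1(y)=2$. Then $L(y)=17$ and $L(z)=5$, so $c=8$ and $n_1(z)=n_{-1}(z)=2$. For the two-dimensional module $D$ of the quotient ${\rm Sym}_3$ we get $h(D\otimes V)=20-10-8-4<0$.

Suppose $n_1(y)=4$ and $z^c=1$. Scott's inequality for $(x,y,z)$ and $(-x,y,-z)$ gives $n_1(z)+n_{-1}(z)\leq2$. Equality holds, as $L(z)\leq7$. After a change of signs we have $n_1(z)=2$ and $n_1(x)=4$, and $e^{2\pi ik/c}$ is a double eigenvalue of $z$ for some $k\in\{1,2,3\}$. Then $h(A_{1,k}\otimes V)=30-16-10-6<0$.

The remaining possibility is $c=8$ and $z^8=-1$. Then exactly one conjugate pair of eigenvalues of $z$ is double, so $z^{-1}$ is not conjugate to $-z$. Since $z$ has no eigenvalue $\pm1$, every orthogonal matrix inverting it has determinant $(-1)^5$. So $z$ is not conjugate to its inverse in $\PSO_{10}$, and the representation does not extend to $\Delta_{2,3,8}$.
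\end{proof}

\section{The group $\Delta_{2,4,5}$ and type $E_6$}\label{s:e6}

In this section $G$ is simply connected of type $E_6$, with Weyl group $W$ and $27$-dimensional module $V$. Inversion acts on the fundamental alcove as the diagram automorphism. So an element $u$ of finite order which is conjugate to its inverse can be taken in a maximal torus of $F_4$. If it kills $l$ long and $l'$ short roots of $F_4$, then
$$(\dim\g^u,\dim V^u)=(6+l+2l',\ 3+l').$$
Kac coordinates \cite[Theorem 8.6]{Kac} give the following classes. They are labelled by their centralisers in $F_4$, a tilde marking short roots.
\begin{itemize}
\item Order $2$: $A_1C_3$ $(38,15)$ and $B_4$ $(46,11)$.
\item Order $4$, $\dim\g^u\leq22$: $A_1\tilde A_2$ $(20,9)$, $A_1B_2$ $(20,7)$ and $A_3\tilde A_1$ $(22,5)$. The square of the last lies in the class $B_4$.
\item Order $5$, $\dim\g^u\leq18$: two classes $A_2\tilde A_1$ $(16,5)$, interchanged by squaring, and $B_2$ $(18,7)$.
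\end{itemize}
Let $Z$ be the variety of triples $(x,y,z)$ with product $1$, where $x$ lies in the class $A_1C_3$, $y$ in $A_1B_2$, and $z$ in a fixed class $A_2\tilde A_1$. The centralisers in $G$ have root systems $A_5+A_1$, $A_3+A_1$ and $A_2+2A_1$.

\begin{lem}\label{l:count}
For large primes $q\equiv1\pmod{60}$ we have $|Z(\mathbb F_q)|=q^{82}+O(q^{81})$.
\end{lem}

The character estimate in the proof is in the spirit of \cite{BLST}.

\begin{proof}
We work in $\tilde G=(G\times\GL_1)/Z(G)$, which has connected centre. The three classes have dimensions $40$, $58$ and $62$. By Frobenius' formula,
$$|Z(\mathbb F_q)|=\bigl(q^{81}+O(q^{80})\bigr)\sum_{\chi\in{\rm Irr}\,\tilde G(\mathbb F_q)}\frac{\chi(x)\chi(y)\chi(z)}{\chi(1)}.$$
The linear characters contribute $q-1$. We show that the others contribute $O(1)$.

\emph{Character values.} By \cite[Theorem 4.23]{Lu}, a character $\chi$ determines a reflection subgroup $W'\subset W$ and a family $\mathcal F\subset{\rm Irr}\,W'$. We tensor Lusztig's family with the sign character, so that $\chi(1)$ has order of magnitude $q^{36-a}$, where $a$ is the $a$-invariant of $\mathcal F$. The Deligne--Lusztig characters $R_w(\theta_w)$ in the series of $\chi$ are indexed by a coset of $W'$. On this coset, $w\mapsto\langle\chi,R_w(\theta_w)\rangle$ is a bounded combination of extensions of the characters $\phi\otimes{\rm sgn}$ with $\phi\in\mathcal F$.

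Let $u\in\{x,y,z\}$, taken in the split torus. By \cite[4.2, 7.5]{DL},
$$\chi(u)=\frac1{|W'|}\sum_{t\in Wu}\ \sum_{w\in W_t}\langle\chi,R_w(\theta_w)\rangle\,\theta_w(t)\,Q_t(w).$$
Here $w$ is restricted to the coset, $W_t$ is the stabiliser of $t$, and $Q_t(w)$ is the graded trace of $w$ on the coinvariant algebra of $W_t$, evaluated at $q$.

Let $W''$ be generated by the reflections in $W'\cap W_t$. Multiplying $w$ by such a reflection changes a weight representing $\theta_w$ by a multiple of a root that kills $t$. So $\theta_w(t)$ is constant on cosets of $W''$. Hence a constituent $\psi\otimes{\rm sgn}$ of the coinvariant algebra contributes only if $\psi$ and some $\phi\in\mathcal F$ have a common constituent on $W''$.

The group $W_t$ is a product of symmetric groups. The partitions labelling $\psi$ define a Young subgroup $W(\Psi)$ which fixes a vector in $\psi$. The top degree of $\psi\otimes{\rm sgn}$ in the coinvariant algebra is half the dimension of the nilpotent orbit with these partitions.

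Let $\Psi'\subset\Psi$ be a subsystem which is parabolic in $E_6$. The intersection of $W'$ with a $W_t$-conjugate of $W(\Psi')$ is generated by reflections, so it lies in $W''$. By Mackey's formula, $\Ind_{W'}^W\phi$ and $\Ind_{W(\Psi')}^W1$ have a common constituent $E$. The $b$-invariants satisfy $b_E\geq b_\phi\geq a$.

By \cite{AL}, the Springer orbit $\mathcal O$ of $E$ contains the regular orbit of $\Psi'$ in its closure. By the table in \cite[\S13.3]{Ca}, $b_E=36-\frac12\dim\mathcal O$ with four exceptions. One is $\phi_{90,8}$, on the orbit $D_4(a_1)$. The others are the exterior powers $\Lambda^j$ of the reflection module for $j=2,3,4$, with $b=5,10,17$. These occur only if $\Psi'$ has rank at most $6-j$. We obtain the following upper bounds for $a$:
$$\begin{array}{c|ccccccc}
\Psi'&A_1&2A_1&A_2&3A_1&A_2+A_1&2A_2&A_2+2A_1\\
a\leq&25&20&17&16&13&12&11\\\hline
\Psi'&A_3&2A_2+A_1&A_3+A_1&A_4&A_4+A_1&A_5\\
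a\leq&10&9&8&6&5&4
\end{array}$$
Maximising over the permitted partitions, the contribution of each $t$ to $\chi(u)$ is $O(q^{\delta_u})$, with $\delta_u$ as below. We put $\gamma=36-a-\delta_x-\delta_y-\delta_z$, and $k$ is an upper bound for $6-{\rm rank}\,W'$.
{\small
$$\begin{array}{c|cccccccccccccccccc}
a&25&20&16&14,15&13&12&11&10&9&8&7&6&5&4&3&2&1&0\\\hline
\delta_x&5&8&10&10&11&12&12&12&13&14&14&14&15&16&16&16&16&16\\
\delta_y&3&4&5&5&6&6&6&6&6&7&7&7&7&7&7&7&7&7\\
\delta_z&2&3&4&4&4&4&5&5&5&5&5&5&5&5&5&5&5&5\\\hline
\gamma&1&1&1&2&2&2&2&3&3&2&3&4&4&4&5&6&7&8\\
k&0&1&0&1&1&2&1&2&1&1&2&3&3&3&4&4&5&6
\end{array}$$}
The first and last rows use two facts \cite[\S13.2]{Ca}. First, $a$ is at most the number of reflections of $W'$. Second, the largest values of $a$ are $36,25,20,15$ for $E_6$; $20,13$ for $D_5$; $15,10$ for $A_5$; $12,7$ for $D_4$; and $10,6$ for $A_4$. The value $36$ belongs to the linear characters.

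\emph{Summation.} There are $O(q^{7-{\rm rank}\,W'})$ characters with a given $W'$, and each contributes $O(q^{-\gamma})$. The total is $O(1)$ except for $a=20$ with $W'=W(D_5)$, and $a=12$ with $W'=W(D_4)$. In these two cases $\gamma=k$.

There $\chi=\pm R_K^{\tilde G}(\theta)$, where $K$ is a rational Levi subgroup of type $D_5$ or $D_4$ and $\theta$ is a linear character of $K(\mathbb F_q)$ in general position. Including the $O(q^k)$ characters $\theta$ not in general position changes the sum by $O(1)$. The value at $u$ is a sum, over the $K(\mathbb F_q)$-classes of conjugates $u'$ of $u$, of the terms
$$\pm\theta(u')\,\bigl|C_{\tilde G}(u')(\mathbb F_q):C_K(u')(\mathbb F_q)\bigr|_{q'}.$$
Summing over all $\theta$ leaves only the terms with $x'y'z'\in[K,K]$. Since $z'$ has order $5$ and $x',y'$ are $2$-elements, this forces $z'\in[K,K]$.

Such a $z'$ acts trivially on the one-dimensional $K$-submodules of $V$. The roots of $K$ are exactly the roots orthogonal to the weights of these submodules. The $F_4$-weights of $V^{z'}$ are $0$ and the roots of $\tilde A_1$, so the factor $A_2$ of the centraliser acts trivially on $V^{z'}$. It therefore lies in $K$. The coefficient of $\theta(z')$ is then $O(q^2)$, and $2<\delta_z$. So these characters also contribute $O(1)$.
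\end{proof}

\begin{prop}\label{p:e6}
The group $\Delta_{2,4,5}$ is not $E_6$-saturated.
\end{prop}

\begin{proof}
Take a nonrigid dense representation and lift the reflections to involutions of $G$. The elements $x^2,y^4,z^5$ are central and inverted by an involution, so they are trivial. Thus the representation lifts, and $x,y,z$ are conjugate to their inverses.

The conditions $h(\g)\geq2$ and $h(V)\geq0$ put $x$ in the class $A_1C_3$, $z$ in a class $A_2\tilde A_1$, and $y$ in $A_1B_2$ or $A_3\tilde A_1$. In the last case, twisting $\g$ by the character $x,y\mapsto-1$ gives $h=78-40-24-16<0$, which is impossible. So our triple lies on $Z$, on a component of dimension $78+h(\g)=82$.

The representation in (\ref{e:c4}) has $h(\g)=4$ and $h(V)=h(V_5\oplus V_9\oplus V_{13})=0$. By the same list it lies on $Z$, after applying an automorphism of $\C$ if necessary. Since $h(M)=0$ in (\ref{e:c4}), all nearby representations are conjugate into ${\rm PSp}_8$. Hence every member of its component fixes a line in $S^2V$, and none is dense.

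So $Z$ has two components of dimension $82$. Take large primes $q\equiv1\pmod{60}$ which split in a number field defining both. The Lang--Weil estimate gives $|Z(\mathbb F_q)|\geq(2-o(1))q^{82}$, contrary to Lemma \ref{l:count}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:end}

The listed pairs are exceptions by (\ref{e:law}) and Propositions \ref{p:negA}, \ref{p:negO} and \ref{p:e6}. We show that there are no others.

Let $\Gamma$ be cocompact. Only cases (a)--(d) of Proposition \ref{p:pgl} need attention. Propositions \ref{p:orth}, \ref{p:tensor} and \ref{p:four}, together with (\ref{e:incl}), cover every pair $(\Gamma^+,X)$ outside Tables \ref{t:rigid}--\ref{t:minus}. It remains to treat $\Gamma=\Gamma^+$ for the entries of Table \ref{t:minus} which are in neither of the other tables. These are given by Propositions \ref{p:mult} and \ref{p:four} and the inclusions of index two
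$$(2,2,2,3)<(2,4,6),\qquad(2,2,2,2,2)<(2,2,2,4)<(2,4,8).$$

Now let $\Gamma$ have cusps. It is virtually free, so $H^2(\Gamma,M)=0$ for every complex module $M$. Moreover $\dim H^1(\Gamma,M)-\dim M^\Gamma$ is additive in $M$ and depends only on the restrictions of $M$ to finite subgroups. Theorem \ref{t:def} therefore holds with this function in place of $h$, and with $\Gamma$-submodules in the definition of $\fm$. The proof is the same, without the appeal to (\ref{e:half}).

Apply it to the principal homomorphism. For $k\geq2$ the module $V_{2k-1}$ has no $\Gamma^+$-invariants. By duality, $H^1(\Gamma,V_{2k-1})$ maps onto $H^1(\Gamma_0,V_{2k-1})$ for each cusp stabiliser $\Gamma_0$. If some $\Gamma_0$ is cyclic, this space is nonzero for all $k$. Then $\fm=\g$, and $\Gamma$ is $X$-saturated for every $X$.

Otherwise every $\Gamma_0$ is infinite dihedral. For even $k$ a reflection fixes a subspace of dimension $k-1$ in $V_{2k-1}$, so $H^1(\Gamma_0,V_{2k-1})\neq0$. This gives the types $A_1$ and $C_2$. For any other $X$ with $(\Gamma^+,X)$ outside Table \ref{t:minus}, replace each period $\infty$ by a large integer. The result is a cocompact lattice which is a quotient of $\Gamma$ and appears in none of the tables for $X$. It is $X$-saturated, and hence so is $\Gamma$. \hfill$\square$

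\end{document}
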